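\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{openproblem}{Open Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SoS}{\mathrm{SoS}}
\newcommand{\ld}{\mathrm{ld}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\kX}{k\langle\underline{X}\rangle}
\newcommand{\uA}{\underline{A}}

\begin{document}

\title[No finite certificate]{There is no non-Archimedean Nirgendsnegativsemidefinitheitsstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

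\begin{abstract}
Liang, Yan, Yang and Zhi asked whether the non-Archimedean Nirgends\-negativ\-semi\-definitheits\-stellensatz becomes true once unbounded operators are admitted. We give a counterexample of degree four in two variables, and show that both numbers are optimal. We then show that no other kind of finite certificate can work. The sets of parameters for which a polynomial family is nowhere negative semidefinite are exactly the $G_\delta$ sets for bounded operators, and exactly the coanalytic sets for unbounded operators. The two decision problems are $\Pi^0_2$-complete and $\Pi^1_1$-complete.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k\in\{\RR,\CC\}$ and $\NN=\{1,2,\ldots\}$. We work in the free algebra $\kX$ on variables $X_1,\ldots,X_m$, with the involution that reverses words and conjugates coefficients. Two variables are written $X,Y$. The length of a word $\omega$ is $|\omega|$, its coefficient in $p$ is $p_\omega$, and $\ld(p)$ is the homogeneous part of $p$ of highest degree. We write $\Sym$ for the set of symmetric polynomials and $\SoS$ for the set of finite sums $\sum g_i^*g_i$. For $S\subseteq\Sym$, the quadratic module $M_S$ consists of the finite sums $\sum g_i^*s_ig_i$ with $s_i\in S\cup\{1\}$.

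For a $k$-inner product space $\DD$, let $\LL(\DD)$ be the $*$-algebra of linear maps $\DD\to\DD$ that have an adjoint $\DD\to\DD$. Its elements may be unbounded. We write $T\preceq0$ if $\langle Tv,v\rangle\le0$ for all $v\in\DD$. This paper compares three conditions on $p\in\Sym$:
\begin{enumerate}
\item[$(a)$] $p(\uA)\not\preceq0$ for every tuple $\uA$ of bounded self-adjoint operators on a nonzero Hilbert space;
\item[$(a')$] $p(\uA)\not\preceq0$ for every tuple $\uA$ of symmetric operators in $\LL(\DD)$, for every $\DD\ne0$;
\item[$(b)$] $\sum_i g_i^*pg_i\in1+\SoS$ for finitely many $g_i\in\kX$.
\end{enumerate}
Clearly $(b)\Rightarrow(a')\Rightarrow(a)$. Call a linear functional $L$ \emph{hermitian} if $L(g^*)=\overline{L(g)}$. By the GNS construction \cite{Sch}, condition $(a')$ fails if and only if some hermitian $L$ satisfies
\begin{equation}\label{gns}
L(1)=1,\qquad L(g^*g)\ge0,\qquad L(g^*pg)\le0\qquad\text{for all }g\in\kX.
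\end{equation}

The module $M_S$ is \emph{Archimedean} if it contains $N-\sum X_i^2$ for some $N\in\NN$. In that case Klep and Schweighofer \cite[Theorem 1.4]{KS} proved the following: $p(\uA)\not\preceq0$ for all bounded self-adjoint tuples at which every $s\in S$ is positive semidefinite if and only if some sum $\sum g_i^*pg_i$ lies in $1+M_S$. They asked whether $(a)$ implies $(b)$.

Liang, Yan, Yang and Zhi \cite{LYYZ} showed that it does not, using $XY^2X-YX^2Y+1$, and asked whether $(a')$ implies $(b)$. Later, Yan, Yang and Zhi \cite{YYZ} treated the weaker requirement $0\neq\sum g_i^*pg_i\in\SoS$. They proved that it forces $\ld(p)\in\SoS$, and, for $p$ positive at some scalar point, they characterized it by finite-dimensional compressions. Undecidability has been used to exclude certificates in other settings, notably for tensor products of free algebras by Mehta, Slofstra and Zhao \cite{MSZ}. See also \cite{DNT} for projections of free semialgebraic sets.

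In Section~\ref{sec2} we answer the question of \cite{LYYZ}, and we find all numbers of variables and all degrees for which $(a)$ or $(a')$ implies $(b)$. In Section~\ref{sec3} we determine the exact complexity of $(a)$ and $(a')$. It follows that no finite certificate can replace $(b)$. Section~\ref{sec4} shows that a transfinite certificate exists, that it needs arbitrarily large countable ordinals, and that passing to real closed fields does not restore $(b)$.

\section{A negative answer to Liang, Yan, Yang and Zhi's open problem}\label{sec2}

\begin{openproblem}[\cite{LYYZ}]
Does every symmetric polynomial that satisfies $(a')$ also satisfy $(b)$?
\end{openproblem}

In \cite{LYYZ} the operators are called self-adjoint and must leave a dense domain invariant. As in the example given there, we take this to mean symmetric operators on a common invariant domain. Any narrower reading weakens $(a')$, so the following counterexample applies to it as well.

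\begin{example}
Let
\begin{equation}\label{ex}
f(X,Y)=XY^2X+Y(X-1)(X-3)Y+1.
\end{equation}
\end{example}

\begin{thm}\label{counter}
Over either field $k$, the polynomial \eqref{ex} satisfies $(a')$ and violates $(b)$. In fact, $\sum g_i^*fg_i\in\SoS$ only if all $g_i$ are zero.
\end{thm}

\begin{proof}
We begin with $(a')$. Suppose that $A,B\in\LL(\DD)$ are symmetric and $f(A,B)\preceq0$. Since $(X-1)(X-3)=(X-2)^2-1$, this means
\begin{equation}\label{ineq}
\|BAv\|^2+\|(A-2)Bv\|^2+\|v\|^2\le\|Bv\|^2\qquad(v\in\DD).
\end{equation}
Thus $\|v\|\le\|Bv\|$ and $\|BAv\|\le\|Bv\|$ for all $v$, and so $\|A^nv\|\le\|BA^nv\|\le\|Bv\|$. For a unit vector $v$ we have $\|A^nv\|^2=\langle A^{2n}v,v\rangle\le\|A^{2n}v\|$. Hence
\[
\|Av\|^{2^j}\le\|A^{2^j}v\|\le\|Bv\|\qquad(j\in\NN),
\]
and $A$ is a contraction. Then $\|(A-2)Bv\|\ge\|Bv\|$, and \eqref{ineq} gives $\DD=0$.

We turn to $(b)$. For a polynomial $q$, let $q^{[n]}\in k[\xi_0,\ldots,\xi_n]$ be its image under the linear map
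\[
X^{i_0}YX^{i_1}\cdots YX^{i_n}\mapsto\xi_0^{i_0}\xi_1^{i_1}\cdots\xi_n^{i_n}
\]
that kills all words whose degree in $Y$ is not $n$. Suppose that $\sum g_i^*fg_i=\sum h_j^*h_j$ with some $g_i\neq0$. Let $n$ be the largest of the numbers $\deg_Yh_j$ and $\deg_Yg_i+1$. Apply $q\mapsto q^{[2n]}$ to both sides, and evaluate at a real point $(\xi_n,\ldots,\xi_1,\xi_0,\xi_1,\ldots,\xi_n)$. The result is
\[
\bigl(\xi_1^2+(\xi_0-2)^2-1\bigr)\sum_i\bigl|g_i^{[n-1]}(\xi_1,\ldots,\xi_n)\bigr|^2=\sum_j\bigl|h_j^{[n]}(\xi_0,\ldots,\xi_n)\bigr|^2.
\]
The first factor is negative on a nonempty open subset of $\RR^{n+1}$. All $g_i^{[n-1]}$ and $h_j^{[n]}$ must vanish there, so they are zero. This contradicts the choice of $n$.
\end{proof}

The examples of \cite{LYYZ} violate $(b)$ because their leading parts are not sums of squares. No such example can satisfy $(a')$, as the classical device of rapidly growing moments shows.

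\begin{prop}\label{lead}
If $p\in\Sym$ and $\ld(p)\notin\SoS$, then $p$ violates $(a')$.
\end{prop}

\begin{proof}
We may assume $e=\deg p\ge1$. Let $V_j$ be the space of homogeneous polynomials of degree $j$. We first choose a hermitian functional $\varphi$ on $V_e$ with $\varphi(\ld(p))<0$. If $e$ is odd, take $\varphi(\omega)=-\overline{p_\omega}$. If $e$ is even, the hermitian matrix $(p_{u^*u'})_{|u|=|u'|=e/2}$ is not positive semidefinite. So we can choose $\varphi$ such that, in addition, $(\varphi(u^*u'))_{|u|=|u'|=e/2}$ is positive definite.

Define a hermitian functional $L$ on each $V_j$, using constants $c_j>0$ with $c_0=1$. For words with $|u|=|u'|=n$ and $|\omega|=e$, put
\begin{align*}
L(u^*\omega u')&=c_j\delta_{uu'}\varphi(\omega)&&\text{if }j=e+2n\text{ with }n\ge0,\\
L(u^*u')&=c_j\delta_{uu'}&&\text{for every other even }j=2n.
\end{align*}
Let $L=0$ on the remaining $V_j$. Consider the matrices
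\[
H_n=\bigl(L(u^*u')\bigr)_{|u|,|u'|\le n},\qquad H_n'=\bigl(-L(u^*pu')\bigr)_{|u|,|u'|\le n}.
\]
The matrix $H_n$ involves only the $c_j$ with $j\le2n$, and $H_n'$ only those with $j\le e+2n$. In both cases the last constant occurs only in the diagonal block $|u|=|u'|=n$, where it multiplies a positive definite matrix. By taking Schur complements, we can choose $c_1,c_2,\ldots$ successively so large that all $H_n$ and $H_n'$ are positive definite. Then $L$ satisfies \eqref{gns}.
\end{proof}

\begin{thm}\label{range}
Consider the symmetric polynomials of degree at most $d$ in $m$ variables.
\begin{enumerate}
\item The equivalence $(a')\Leftrightarrow(b)$ holds for all of them if and only if $m=1$ or $d\le3$.
\item The equivalence $(a)\Leftrightarrow(b)$ holds for all of them if and only if $m=1$, or $d\le1$, or $d=2$ and $k=\RR$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $p$ satisfy $(a)$, so that $p>0$ on $\RR^m$. If $m=1$ or $\deg p\le2$, then $p$ attains its minimum $\mu>0$ at some $\xi\in\RR^m$. For $m=1$ we have $p-\mu\in\SoS$, which gives $(b)$. For $\deg p\le2$, put $c_{ij}=p_{X_iX_j}$. Then
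\[
p=\mu+\sum_{i,j}c_{ij}(X_i-\xi_i)(X_j-\xi_j),
\]
because the difference has degree at most one and vanishes on $\RR^m$. So $(b)$ holds whenever $(c_{ij})$ is positive semidefinite. This is automatic if $\deg p\le1$. It follows from $p>0$ on $\RR^m$ if $k=\RR$, and from Proposition~\ref{lead} if $p$ satisfies $(a')$. The same proposition shows that no cubic satisfies $(a')$. This proves both ``if'' parts.

Unused variables affect none of the conditions, so Theorem~\ref{counter} completes (1). For (2), take $p=1+XT-TX$, where $T=XY-YX$ if $k=\RR$, and $T=\ii Y$ if $k=\CC$. The complex example is, up to scaling, taken from \cite{LYYZ}. A bounded self-adjoint operator $A$ admits unit vectors $v_n$ and $s\in\RR$ with $(A-s)v_n\to0$. Then $\langle p(A,B)v_n,v_n\rangle\to1$ for bounded $B$, so $(a)$ holds. By Proposition~\ref{lead}, $(a')$ fails, and hence so does $(b)$.
\end{proof}

\section{A negative answer for every finite certificate}\label{sec3}

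A \emph{family} $p_t$, $t\in\RR^n$, is a symmetric polynomial whose coefficients are polynomials in $t$. A subset of $\RR^n$ is \emph{analytic} if it is empty or a continuous image of $\NN^\NN$, and \emph{coanalytic} if its complement is analytic. Projections of closed subsets of $\RR^n\times\RR^\NN$ are analytic, and some analytic subsets of $\RR$ are not Borel \cite[Section 14]{Kec}.

\begin{thm}\label{univ}
Let $E\subseteq\RR^n$.
\begin{enumerate}
\item $E=\{t: p_t\text{ satisfies }(a)\}$ for some family if and only if $E$ is a $G_\delta$ set.
\item $E=\{t: p_t\text{ satisfies }(a')\}$ for some family if and only if $E$ is coanalytic.
\end{enumerate}
In both cases the family can be taken real. It can be chosen to have degree at most four, or alternatively to have two variables.
\end{thm}

The proof uses four lemmas. A \emph{system} is a finite set of polynomial equations in noncommuting letters $Z_i,Z_i^*$, with coefficients in $\RR[t]$. The first lemma turns a system into a single polynomial by the usual trick of passing to block matrices.

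\begin{lem}\label{normal}
For every system there are two real families, one of degree at most four and one in two variables, each with the following properties for every $t$.
\begin{enumerate}
\item[(i)] If $p_t$ violates $(a')$, the system has a solution in $\LL(\DD)$ for some $\DD\neq0$. If $p_t$ violates $(a)$, it has a bounded solution on a nonzero Hilbert space.
\item[(ii)] If the system has a solution in a unital $*$-algebra $\mathcal A$ over $k$, then $p_t$ vanishes at a tuple of symmetric elements of some matrix algebra over $\mathcal A$.
\end{enumerate}
If the system has rational coefficients, so do the families.
\end{lem}

\begin{proof}
If the equations are $\rho_j=0$ and all letters are symmetric, then $p_t=\sum\rho_j^*\rho_j$ satisfies (i) and (ii). So it suffices to reach two symmetric letters (Steps 1 and 2), or quadratic equations in symmetric letters (Steps 1 and 3).

\emph{Step 1: symmetric letters.} Substitute $F\hat Z_iP+\hat Z_iPF$ for $Z_i$, where $F,P,\hat Z_i$ are new symmetric letters. A solution of the new system gives one of the old system by this substitution. Conversely, given an old solution, take
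\[
F=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\hat Z_i=\begin{pmatrix}0&Z_i^*\\Z_i&0\end{pmatrix}.
\]
Then $F\hat Z_iP+\hat Z_iPF=\diag(Z_i,Z_i)$. We now rename the symmetric letters $X_1,\ldots,X_m$.

\emph{Step 2: two letters.} Let $E_{11},\ldots,E_{mm}\in\mathbb Q[X]$ be the Lagrange polynomials for the nodes $1,\ldots,m$. For $i<j$ put $E_{ij}=E_{ii}YE_{i+1,i+1}Y\cdots YE_{jj}$ and $E_{ji}=E_{ij}^*$. Substitute the symmetric polynomial $\sum_iE_{ij}YE_{ji}$ for $X_j$. Again, new solutions give old ones. Given an old solution $\uA$, let $X=\diag(1,\ldots,m)$. Let $Y$ be tridiagonal, with diagonal $A_1,\ldots,A_m$ and with all entries next to the diagonal equal to $1$. The $E_{ij}$ become the matrix units, and $\sum_iE_{ij}YE_{ji}=\diag(A_j,\ldots,A_j)$.

\emph{Step 3: quadratic equations.} Let the equations $\rho=0$ from Step 1 have degree at most $e$. Add symmetric letters $P$ and $S_\omega$ for $|\omega|\le e$, and replace the equations by
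\begin{gather*}
P^2=P,\qquad S_\emptyset^2=1,\qquad S_\emptyset P=(1-P)S_\emptyset,\qquad PX_i=0,\\
X_iS_\omega=S_{X_i\omega}P\quad(|\omega|<e),\qquad\sum_\omega\rho_\omega S_\omega P=0\quad(\text{each }\rho).
\end{gather*}
An old solution $\uA$ gives the new solution
\[
P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad X_i=\begin{pmatrix}0&0\\0&A_i\end{pmatrix},\qquad S_\omega=\begin{pmatrix}0&\omega(\uA)^*\\\omega(\uA)&0\end{pmatrix}.
\]
Conversely, take a new solution on $\DD\ne0$. By the first line of equations, $\ker P=S_\emptyset P\DD$ is nonzero and invariant under the $X_i$. Induction gives $\omega(\underline X)S_\emptyset P=S_\omega P$, so every $\rho(\underline X)$ vanishes on $\ker P$. In the bounded case $\ker P$ is a Hilbert space.
\end{proof}

We use the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}: every recursively enumerable subset of $\NN^a$ has the form $\{x:\exists z\in\NN^b\ Q(x,z)=0\}$ for an integer polynomial $Q$. One real coefficient is enough to code an arbitrary set.

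\begin{lem}\label{code}
For every $\Omega\subseteq\NN^a$ there is a real polynomial $\lambda_\Omega(x,z)\ge0$ with the following properties. If $x\in\Omega$, then $\lambda_\Omega(x,z)\le\frac14$ for some $z\in\NN^b$. If $x\in\NN^a\setminus\Omega$, then $\lambda_\Omega(x,z)\ge1$ for all $z\in\NN^b$.
\end{lem}

\begin{proof}
Fix a computable injection $\nu:\NN^a\to\NN$ and put $\theta=\sum_{x\in\Omega}4^{-\nu(x)}$. Then $4^{\nu(x)}\theta=4j+\chi+\eta$, where $j\ge0$ is an integer, $0\le\eta\le\frac13$, and $\chi$ is $1$ for $x\in\Omega$ and $0$ otherwise. Choose an integer polynomial $Q$ such that $Q(x,z_1,z')=0$ is solvable in $z'$ exactly when $z_1=4^{\nu(x)}$. Then
\[
\lambda_\Omega=\tfrac94(\theta z_1-4z_2+3)^2+Q(x,z_1,z')^2
\]
has both properties, with $z_2=j+1$ in the first.
\end{proof}

\begin{lem}\label{bounded}
Let $G(t,s,y_1,\ldots,y_r)$ be a real polynomial. There is a system, rational if $G$ is, which has a bounded solution on a nonzero Hilbert space if and only if
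\begin{equation}\label{EA}
\exists s\in\RR\ \ \forall y\in\NN^r:\quad G(t,s,y)\ge0.
\end{equation}
\end{lem}

\begin{proof}
Choose $e$ so that $\tilde G(t,s,x)=(x_1\cdots x_r)^eG(t,s,1/x_1,\ldots,1/x_r)$ is a polynomial, and fix an order of the factors in each monomial. Take symmetric letters $C,W,N_1,\ldots,N_r$ and arbitrary letters $V,K_1,\ldots,K_r$, subject to
\begin{gather*}
V^*V=K_j^*K_j=1,\qquad CV=VC,\qquad CK_j=K_jC,\qquad N_iV=V,\\
N_iK_j=K_jN_i\ \ (i\ne j),\qquad N_jK_j(1+N_j)=K_jN_j,\qquad\tilde G(t,C,N)=W^2.
\end{gather*}

Consider a bounded solution. Call $(s,x)$ an approximate eigenvalue if there are unit vectors $v_n$ with $(C-s)v_n\to0$ and $(N_i-x_i)v_n\to0$ for all $i$. The last equation then gives $\tilde G(t,s,x)\ge0$. Applying $V$ to approximate eigenvectors of $C$ shows that $(s,1,\ldots,1)$ is an approximate eigenvalue for some $s\in\RR$. Applying $K_j$ replaces $x_j>0$ by $x_j/(1+x_j)$ and keeps the other coordinates. So every $(s,1/y_1,\ldots,1/y_r)$ occurs, and \eqref{EA} holds.

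Conversely, let $s$ be as in \eqref{EA}. Take an orthonormal basis $e_{y,\mu}$ with $y\in\NN^r$ and $\mu\in\NN$. Let $C=s$, let $N_ie_{y,\mu}=e_{y,\mu}/y_i$, and let $K_j$ increase the index $y_j$ by one. Let $V$ map the basis injectively into $\{e_{(1,\ldots,1),\mu}:\mu\in\NN\}$, and let $W=\tilde G(t,C,N)^{1/2}$. This is a bounded solution.
\end{proof}

Given a polynomial $G(t,y_1,\ldots,y_r)$ with $r\ge2$, a \emph{chain} at $t$ is an infinite sequence $y^{(1)},y^{(2)},\ldots$ in $\NN^r$ such that
\[
y^{(1)}_1=1,\qquad y^{(j+1)}_1=y^{(j)}_2,\qquad G(t,y^{(j)})\ge0\qquad(j\in\NN).
\]
The next lemma is the main step. It describes a nondeterministic counter machine that must make a certain move infinitely often. Such recurrence conditions are a known source of high undecidability \cite{Har}. Here recurrence is enforced by an unbounded operator $H$, which records the waiting time until that move.

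\begin{lem}\label{unbounded}
There is a system, rational if $G$ is, which has a solution in $\LL(\DD)$ for some $\DD\ne0$ if and only if there is a chain at $t$.
\end{lem}

\begin{proof}
Let $T_1(y)=(y_2,1,\ldots,1)$, and for $2\le j\le r$ let $T_j$ increase $y_j$ by one. Take symmetric letters $H,U,W,N_1,\ldots,N_r$ and arbitrary letters $V,K_1,\ldots,K_r$, subject to
\begin{gather}
V^*V=1,\qquad N_iV=V,\qquad N_iK_j=K_j\,T_j(N)_i,\label{s1}\\
\sum_{j=1}^rK_j^*K_j=1,\qquad H=U^2,\qquad HK_j=K_j(H-1)\ \ (j\ge2),\label{s2}\\
K_1^*K_1\,G(t,N)=W^2.\label{s3}
\end{gather}

Consider a solution on $\DD\ne0$. We claim that for every $v\ne0$ there is a word $\kappa$ in $K_2,\ldots,K_r$, possibly empty, with $K_1\kappa v\ne0$. Otherwise \eqref{s2} shows that every $u=\kappa v$ satisfies
\[
\sum_{j\ge2}\|K_ju\|^2=\|u\|^2,\qquad\sum_{j\ge2}\langle HK_ju,K_ju\rangle=\langle Hu,u\rangle-\|u\|^2.
\]
By induction on $\ell$,
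\[
0\le\sum_{|\kappa|=\ell}\langle H\kappa v,\kappa v\rangle=\langle Hv,v\rangle-\ell\|v\|^2,
\]
which is false for large $\ell$. This proves the claim.

Say that $v\neq0$ has type $y$ if $N_iv=y_iv$ for all $i$. By \eqref{s1}, some vector has type $(1,\ldots,1)$, and if $v$ has type $y$ then $K_jv$ is zero or has type $T_j(y)$. Let $v$ have type $(x,1,\ldots,1)$ with $x\in\NN$, and choose $\kappa$ as in the claim. Then $u=\kappa v$ has a type $y\in\NN^r$ with $y_1=x$. By \eqref{s3}, $G(t,y)\|K_1u\|^2=\|Wu\|^2$, so $G(t,y)\ge0$. The vector $K_1u$ has type $(y_2,1,\ldots,1)$. Repeating this step produces a chain.

Conversely, a chain gives sequences $a_\ell\in\NN^r$ and $j_\ell\in\{1,\ldots,r\}$ with $a_1=(1,\ldots,1)$ and $a_{\ell+1}=T_{j_\ell}(a_\ell)$: increase the coordinates until $y^{(1)}$ is reached, apply $T_1$, increase them until $y^{(2)}$ is reached, and so on. Thus $j_\ell=1$ infinitely often, and $G(t,a_\ell)\ge0$ whenever $j_\ell=1$. Put $h_\ell=\min\{i\ge0:j_{\ell+i}=1\}$. On the linear span $\DD$ of orthonormal vectors $e_{\ell,\mu}$, $\ell,\mu\in\NN$, define
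\[
K_je_{\ell,\mu}=\delta_{j,j_\ell}e_{\ell+1,\mu},\qquad N_ie_{\ell,\mu}=(a_\ell)_i\,e_{\ell,\mu},\qquad He_{\ell,\mu}=h_\ell e_{\ell,\mu}.
\]
Let $V$ map the basis injectively into $\{e_{1,\mu}:\mu\in\NN\}$. The operators $H$ and $K_1^*K_1G(t,N)$ are diagonal and nonnegative; let $U$ and $W$ be their square roots. All these operators lie in $\LL(\DD)$ and satisfy \eqref{s1}--\eqref{s3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{univ}]
We first prove necessity. For $N\in\NN$, let $E_N$ be the set of $t$ such that $p_t(\uA)\not\preceq0$ for all bounded self-adjoint tuples with $\sum A_i^2\preceq N$. If $t\in E_N$, the theorem of Klep and Schweighofer gives $g_i$ with $\sum g_i^*p_tg_i\succeq1$ at all these tuples. For $t'$ near $t$ we then have $\sum g_i^*p_{t'}g_i\succeq\frac12$ at all of them. So $E_N$ is open, and $(a)$ holds exactly on $\bigcap_NE_N$.

A hermitian functional $L$ is given by a sequence of real numbers, and \eqref{gns} is a closed condition on the pair $(t,L)$. So $(a')$ fails on an analytic set.

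For sufficiency we code balls by integers. For $\gamma=(c,c',d)\in\NN^n\times\NN^n\times\NN$ put
\[
\beta(t,\gamma)=\tfrac1n\|dt-c+c'\|^2,\qquad B(\gamma)=\{t:\beta(t,\gamma)<1\}.
\]
The ball $B(\gamma)$ has radius $\sqrt n/d$. For any $t$ and $d$, rounding $dt$ gives $c,c'$ with $\beta(t,\gamma)\le\frac14$.

(1) Let $\Phi\subseteq\RR^n$ be closed, and put $\Omega=\{\gamma:B(\gamma)\cap\Phi=\emptyset\}$. Then
\[
t\in\Phi\iff\beta(t,\gamma)+\lambda_\Omega(\gamma,z)-1\ge0\quad\text{for all }\gamma,z.
\]
Indeed, if $t\in\Phi$, then for each $\gamma$ either $\beta\ge1$ or $\gamma\notin\Omega$. If $t\notin\Phi$, a large $d$ gives $\gamma\in\Omega$ with $\beta\le\frac14$, and some $z$ gives $\lambda_\Omega\le\frac14$.

Now let $\RR^n\setminus E=\bigcup_{\ell\in\NN}\Phi_\ell$ with $\Phi_\ell$ closed. Apply the above in $\RR^{n+1}$ to the closed set $\bigcup_\ell\Phi_\ell\times\{\ell\}$. We obtain $G$ such that \eqref{EA} holds exactly for $t\notin E$. Lemmas~\ref{bounded} and~\ref{normal} give the families.

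(2) If $E=\RR^n$, take $p_t=1$. Otherwise let $\RR^n\setminus E$ be the image of a continuous map $\pi:\NN^\NN\to\RR^n$. Identify the finite sequences over $\NN$ with $\NN$ by a computable bijection that sends the empty sequence to $1$. Write $|\sigma|$ for the length of $\sigma$, and $[\sigma]$ for the set of its infinite extensions. Let $\Omega$ be the set of $(\sigma,\tau,\gamma)$ such that $\tau$ properly extends $\sigma$, $d>|\sigma|$, and $\pi([\tau])\subseteq B(\gamma)$. With $y=(\sigma,\tau,\gamma,z)$, put
\[
G(t,y)=\tfrac12-\beta(t,\gamma)-\lambda_\Omega(\sigma,\tau,\gamma,z).
\]

If $G(t,y)\ge0$, then $(\sigma,\tau,\gamma)\in\Omega$ and $t\in B(\gamma)$. Along a chain, the sequences $\sigma$ therefore increase to some $\alpha\in\NN^\NN$. The balls $B(\gamma)$ contain both $t$ and $\pi(\alpha)$, and their radii tend to zero. So $t=\pi(\alpha)$.

Conversely, let $t=\pi(\alpha)$ and let $\sigma$ be an initial segment of $\alpha$. Choose $\gamma$ with $d>|\sigma|$ and $\beta(t,\gamma)\le\frac14$. By continuity, $(\sigma,\tau,\gamma)\in\Omega$ for a long enough initial segment $\tau$ of $\alpha$. Then $G(t,y)\ge0$ for some $z$. Starting from the empty sequence, we obtain a chain.

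So there is a chain at $t$ exactly when $t\notin E$. Lemmas~\ref{unbounded} and~\ref{normal} give the families.
\end{proof}

For the arithmetical and analytical hierarchies we refer to \cite{Rog}. Completeness is meant with respect to many-one reductions.

\begin{cor}\label{complex}
There are $m_0,d_0\in\NN$ with the following property. Let $\mathcal V$ be the space of real symmetric polynomials of degree at most $4$ in $m_0$ variables, or of degree at most $d_0$ in two variables.
\begin{enumerate}
\item The subset of $\mathcal V$ defined by $(a)$ is not an $F_\sigma$ set, and the subset defined by $(a')$ is not Borel.
\item For $p\in\mathcal V$ with rational coefficients, deciding $(a)$ is $\Pi^0_2$-complete, and deciding $(a')$ is $\Pi^1_1$-complete.
\end{enumerate}
\end{cor}

\begin{proof}
Only finitely many families are used below, and they determine $m_0$ and $d_0$.

(1) Apply Theorem~\ref{univ} to the set of irrational numbers and to a coanalytic set that is not Borel. The map $t\mapsto p_t$ is continuous.

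(2) By the theorem of Klep and Schweighofer, $(a)$ says that for every $N$ some $\sum g_i^*pg_i$ lies in $1+M_{\{N-\sum X_i^2\}}$. Once the number and degrees of the summands are bounded, the existence of such an identity is decidable by Tarski's theorem. So $(a)$ is $\Pi^0_2$. In \eqref{gns} it suffices to test $g$ with coefficients in $k\cap\mathbb Q(\ii)$. This is an arithmetical condition on $p$ and $L$, so $(a')$ is $\Pi^1_1$.

Write a $\Pi^0_2$-complete set as $E=\{t\in\NN:\forall\ell\ \exists z\ Q(t,\ell,z)=0\}$, with $Q$ an integer polynomial and all variables in $\NN$. Put
\[
G(t,s,\ell,z)=Q(t,\ell,z)^2+(s^2+1-\ell)^2-1.
\]
If $Q(t,\ell_0,\cdot)$ has no zero, then \eqref{EA} holds with $s^2=\ell_0-1$. If \eqref{EA} holds, then $Q(t,\lfloor s^2\rfloor+1,\cdot)$ has no zero. So Lemmas~\ref{bounded} and~\ref{normal} reduce $E$ to $(a)$.

By Kleene's normal form \cite[Chapter 16]{Rog}, there is a uniformly computable sequence of trees $\mathcal T_t$ on $\NN$ such that $\{t:\mathcal T_t\text{ has no infinite branch}\}$ is $\Pi^1_1$-complete. Choose an integer polynomial $Q(t,\sigma,\tau,z)$ that has a zero in $z$ exactly when $\tau\in\mathcal T_t$ and $\tau$ properly extends $\sigma$. For $G=-Q^2$ there is a chain at $t$ if and only if $\mathcal T_t$ has an infinite branch. Now apply Lemmas~\ref{unbounded} and~\ref{normal}.
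\end{proof}

Corollary~\ref{complex} makes the title precise. Suppose that a certificate consists of finitely many real numbers which, together with the coefficients of $p$, satisfy one of countably many semialgebraic conditions. This covers $(b)$ and its variants with powers of $p$, denominators or matrices of polynomials. By the Tarski--Seidenberg theorem, the certified $p\in\mathcal V$ form a countable union of semialgebraic sets, hence an $F_\sigma$ set. So no such certificate characterizes $(a)$ or $(a')$.

\begin{rem}
The lower bounds for $(a')$ persist if only essentially self-adjoint operators are admitted. Each operator constructed in Lemma~\ref{unbounded} has at most one nonzero entry in every row and column, and Steps 1 and 3 of Lemma~\ref{normal} preserve this. A symmetric operator of this kind is a direct sum of blocks of size at most two, so it is essentially self-adjoint. Step 2 only forms direct sums and adds bounded symmetric operators.
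\end{rem}

\section{Further discussion}\label{sec4}

Condition $(b)$ says that $-1$ lies in $M^0=M_{\{-p\}}$. To reach $(a')$ one has to take limits. Put $\Theta_d=\sum_{|\omega|\le d}\omega^*\omega$, define
\[
M^{\alpha+1}=\{q\in\Sym:\ \exists d\ \ \forall j\in\NN\ \ q+\Theta_d/j\in M^\alpha\},
\]
and take unions at limit ordinals. The $M^\alpha$ are increasing convex cones. The Gram matrix of $\Theta_d$ can be taken to be the identity, so $\Theta_d$ is an interior point of $\SoS$ among the symmetric polynomials of degree at most $2d$. Hence $M^{\alpha+1}$ is the set of limits of sequences of bounded degree in $M^\alpha$, that is, its sequential closure.

Cimpri\v c, Marshall and Netzer \cite[Section 1]{CMN} ask when iterated sequential closures terminate, and they construct cones that need any given finite number of steps. The first assertion below follows from the general facts recalled there. The second shows that in a free algebra no countable bound exists, even for modules with one quartic generator.

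\begin{thm}\label{ordinal}
A polynomial $p\in\Sym$ satisfies $(a')$ if and only if $-1\in M^\alpha$ for some countable ordinal $\alpha$. For every countable $\alpha$ there is a real quartic in $m_0$ variables that satisfies $(a')$ and has $-1\notin M^\alpha$.
\end{thm}

\begin{proof}
A functional satisfying \eqref{gns} is nonnegative on every $M^\alpha$, so $-1\in M^\alpha$ implies $(a')$. Let $M$ be the union of the $M^\alpha$ over all countable $\alpha$. Any sequence in $M$ lies in a single $M^\alpha$, so $M$ meets each finite-dimensional subspace in a closed set. Since $\Sym$ has countable dimension, $M$ is closed in the finest locally convex topology \cite[Section 1]{CMN}. If $-1\notin M$, separation gives a functional that is nonnegative on $M$ and equals $1$ at $1$. Its hermitian extension satisfies \eqref{gns}.

In each bounded degree, the pairs $(p,q)$ with $q\in M^0$ form a countable union of semialgebraic sets. The recursion uses only countable unions and intersections. So the pairs with $q\in M^\alpha$ form a Borel set for each countable $\alpha$. By Corollary~\ref{complex}(1), no single $\alpha$ works for all polynomials of degree at most four. By Theorem~\ref{range}, an exception has degree exactly four.
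\end{proof}

The proofs of Theorem~\ref{counter} and Lemma~\ref{unbounded} use the Archimedean property of $\RR$. One might therefore hope to recover $(b)$ by admitting inner product spaces over real closed fields. Netzer and Thom \cite{NT} proved that such representations detect sums of squares in every complex unital $*$-algebra in which $\sum a_i^*a_i=0$ forces all $a_i=0$. For $(b)$ they do not suffice.

\begin{example}
Let $\mathcal A$ be the $*$-algebra over $k$ with generators $x,y,z$ and relations
\begin{equation}\label{alg}
x=x^*,\qquad x^2=0,\qquad z^*z=y^*xy-1.
\end{equation}
Let $p$ be either of the rational polynomials that Lemma~\ref{normal} attaches to \eqref{alg}.
\end{example}

\begin{thm}\label{fields}
For every ordered field $R$, the polynomial $p$ is not negative semidefinite at any tuple of symmetric operators on a nonzero inner product space over $R$ or $R(\ii)$. Nevertheless, $p$ violates $(b)$.
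\end{thm}

\begin{proof}
The proof of the first part of Lemma~\ref{normal}(i) works over $R$ and $R(\ii)$. On an inner product space, \eqref{alg} gives $x=0$ and then $1+z^*z=0$, so the space is zero. This proves the first assertion.

Suppose that $(b)$ holds. Evaluate it at the zero of $p$ from Lemma~\ref{normal}(ii) and take a diagonal entry. We get $\sum_{i\ge0}h_i^*h_i=0$ in $\mathcal A$, with $h_0=1$. We show that this is impossible.

Call a word in $x,y,y^*,z,z^*$ \emph{reduced} if it contains neither $xx$ nor $z^*z$. The rules $xx\mapsto0$ and $z^*z\mapsto y^*xy-1$ lower the weight if $z,z^*$ have weight $2$ and the other letters have weight $1$. Their only overlap, $xxx$, resolves. By the diamond lemma \cite{Ber}, the reduced words form a basis of $\mathcal A$.

Read words from right to left, pad them with blanks $\circ$, and order them lexicographically with $x<\circ<z<z^*<y^*<y$. For all words $s,u$ and letters $\ell\ne x$,
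\begin{equation}\label{order}
sxu<u<s\ell u,\qquad zu<syu.
\end{equation}
Among the reduced words that occur in some $h_i$ and whose first (leftmost) letter is not $x$, let $w$ be the largest. The empty word is one of them. Call a reduced word \emph{admissible} if it begins with $x$ or is at most $w$. All words in the $h_i$ are admissible. Define a reduced word $T=T^*$ as follows.
\begin{enumerate}
\item[I.] If $w$ does not begin with $z$, put $v=w$ and $T=v^*v$.
\item[II.] If $w=zw_1$, put $v=yw_1$ and $T=v^*xv$.
\end{enumerate}
By \eqref{order}, every suffix of $T$ longer than $v$ exceeds $w$. In case II, $v$ itself exceeds $w$.

\emph{Claim 1. If $u,u'$ are admissible and $u^*u'=T$ as words, then case I holds and $u=u'=w$.}
By symmetry let $|u|\le|u'|$, so that $v=su$. Suppose that $s$ is nonempty. Then $u'$ is $s^*v$ or $s^*xv$, so it exceeds $w$ and must begin with $x$. Hence $s$ ends with $x$, and $xu$ is a suffix of $v$, and thus of $w$. But then $u>w$, and $u$ does not begin with $x$ because $w$ is reduced. This is a contradiction. So $u=v$, which is admissible only in case I.

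\emph{Claim 2. If $zu,zu'\le w$ and $u^*y^*xyu'=T$ as words, then $zu=zu'=w$.}
If $|u|=|u'|$, then $|T|$ is odd, so case II holds and $u=u'=w_1$. Otherwise we may assume $|u|<|u'|$. Then $v=sxyu$, and $s$ is nonempty because $v$ does not begin with $x$. So $yu'$ is $s^*v$ or $s^*xv$, and $u'$ is a suffix of $T$ at least as long as $v$. Thus $zu'>u'\ge w$, a contradiction.

Now let $u,u'$ be admissible. Write $u=z^ju_0$ and $u'=z^ju_0'$ with $j$ maximal. In $\mathcal A$,
\[
u^*u'=(-1)^ju_0^*u_0'+\sum_{i=0}^{j-1}(-1)^{j-1-i}(z^iu_0)^*y^*xy(z^iu_0').
\]
Each word on the right is reduced or zero. If $j=0$, Claim 1 applies. If $j\ge1$, then $u_0<zu_0<\cdots<u\le w$, and likewise for $u'$. In that case $u_0^*u_0'\ne T$ by Claim 1. By Claim 2, the word $T$ can occur in the sum only for $i=j-1$ and $u=u'=w$.

So the coefficient of $T$ in $u^*u'$ is $1$ if $u=u'=w$, and $0$ otherwise. Its coefficient in $\sum h_i^*h_i$ is therefore $\sum_i|(h_i)_w|^2>0$, a contradiction.
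\end{proof}

What $(b)$ does express is a uniform version of $(a)$. The method of \cite{YYZ} left this case untreated. It follows from a separation argument similar to the one used there. For a tuple $\uA$ of self-adjoint matrices of any size and a unit vector $v$, put
\[
\Gamma_d(\uA,v)=\bigl(\langle p(\uA)u'(\uA)v,\,u(\uA)v\rangle\bigr)_{|u|,|u'|\le d}.
\]

\begin{prop}
Condition $(b)$ holds if and only if there are $d\in\NN$ and $\varepsilon>0$ such that every matrix $\Gamma_d(\uA,v)$ has an eigenvalue at least $\varepsilon$.
\end{prop}

\begin{proof}
Let the $g_i$ have degree at most $d$ and coefficient columns $\vec g_i$. Put $Q=\sum\vec g_i\vec g_i^{\,*}$ and $q=\sum g_i^*pg_i$. Every positive semidefinite $Q$ arises in this way, and $\langle q(\uA)v,v\rangle=\operatorname{tr}(Q\Gamma_d(\uA,v))$. So $(b)$ gives the condition with $\varepsilon=1/\operatorname{tr}Q$.

Conversely, direct sums show that the matrices $\Gamma_d(\uA,v)$ form a convex set. Separate it from the open convex set $\{\Gamma:\Gamma\prec\varepsilon I\}$. We obtain a nonzero $Q\succeq0$ with $\operatorname{tr}(Q\Gamma_d(\uA,v))\ge\varepsilon\operatorname{tr}Q$ for all $\uA,v$. Scale $Q$ so that $\varepsilon\operatorname{tr}Q=1$. Then $q-1$ is positive semidefinite at all tuples of self-adjoint matrices. By the theorem of Helton and McCullough \cite{Hel,McC}, it lies in $\SoS$.
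\end{proof}

Corollary~\ref{complex} reaches the smallest possible degree and the smallest possible number of variables, but not both at once. We leave the following case open.

\begin{openproblem}
Is $(a')$ decidable for rational quartics in two variables?
\end{openproblem}

\end{document}
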